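# A shooting proof of the Grébert–Jézéquel–Thomann theorem on Klein–Gordon dynamics near a homoclinic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grébert, Jézéquel and Thomann constructed solutions of a nonlinear Klein–Gordon equation on a compact manifold that have prescribed small mean-zero data, follow a homoclinic orbit for all positive times, and converge to a solution on the center manifold. We give a short proof of their theorem under the same hypotheses. It uses conservation of energy, Duhamel's formula, Gronwall's inequality and a one-parameter shooting lemma, applied forward and then backward in time.

## 1. Introduction

### The theorem

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension at most 3. Let $p\ge1$ be an integer, with $p=1$ if $\dim M=3$. Integrals over $M$ use the volume normalized to 1, and $f_c=f-\int f$. Let $\lambda_1^2$ be the first nonzero eigenvalue of $-\Delta$, and let $0<m<\lambda_1$. The equation

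$$\partial_t^2u-\Delta u-m^2u+u^{2p+1}=0 \tag{KG}$$

has the spatially constant homoclinic solution

$$\alpha(t)=\frac{m^{1/p}(p+1)^{1/(2p)}}{\cosh(pmt)^{1/p}}.$$

We write solutions as $X=(u,\partial_tu)\in H^1\times L^2$ and put $h=(\alpha,\dot\alpha)$. The norm $\|\cdot\|$, defined in Section 2, is equivalent to the usual norm of $H^1\times L^2$.

**Theorem.** *Fix $0<r<m$. There are $C,\varepsilon_0>0$ with the following property. If $(f,g)\in H^1\times L^2$ and $\varepsilon:=\|(f_c,g_c)\|\le\varepsilon_0$, then (KG) has global solutions $X=(u,\partial_tu)$ and $W$ such that:*

*(a) $u_c(0)=f_c$, $\ \partial_tu(0)=g_c$, and $|\int u(0)-\alpha(0)|\le C\varepsilon^2$;*

*(b) $\|X(t)-h(t)\|\le C\varepsilon$ for all $t\ge0$;*

*(c) $\|W(t)\|\le C\varepsilon$ for all $t\in\mathbb R$, and $\|X(t)-W(t)\|\le Ce^{-rt}$ for all $t\ge0$;*

*(d) if $g_c=0$, then $u$ is even in $t$ and (b) holds for all $t\in\mathbb R$.*

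Part (c) says that $X$ converges to a solution on the local center manifold $W^c$. Indeed, in [GJT1, Definition 4.6], $W^c$ consists of the complete orbits of a truncated equation whose mean part stays below a small radius $\delta$, whose growth is $O(e^{r|t|})$, and whose mean-zero data lie in a fixed large ball. The truncated equation equals (KG) wherever the mean-zero part has norm at most $\delta$. So $W$ is one of these orbits as soon as $\varepsilon\ll\delta$. This covers both a fixed $\delta$ and the choice made in [GJT1], which is $\delta=\varepsilon^{3/4}$ in our notation.

The theorem therefore contains the main result of [GJT1], Theorem 1.1, and its reversible version, Theorem 1.2.

### Previous work

The only earlier proof I know is that of [GJT1], which follows a strategy of Groves and Schneider [GS]. It first studies the linearization along $h$, proving a uniform bound on the elliptic modes and an exponential dichotomy on the constant mode. It then truncates the nonlinearity and runs three contraction arguments in three weighted spaces. These produce a center-stable manifold, a center manifold, and convergence from the first to the second. Finally, Lyapunov stability on the center manifold is used to remove the truncation.

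The sequel [GJT2] uses energy and Gronwall estimates for a different problem, the stability of nearby periodic orbits over long finite times.

### What is new

The contribution is the proof. It has no truncation and no analysis of the linearized flow along $h$. It uses no invariant manifold theorem, and no fixed point argument beyond local well-posedness. There are three steps.

1. Near the origin, the energy controls a solution by its mean. Trapping a solution is therefore a scalar shooting problem (Section 3).
2. Gronwall's inequality lets us follow $h$ until it has size comparable to $\varepsilon$. The energy then gives the sign change needed for shooting. This proves (a) and (b) without reference to a center manifold (Section 4).
3. Shooting backward from later and later points of the solution gives a Cauchy sequence. Its limit is $W$ (Section 5).

We also obtain the quadratic bound in (a) and a uniform constant in the convergence estimate. In our notation, the estimate in [GJT1, Theorem 4.10] is $C\varepsilon^{-1}e^{-rt}$.

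The individual tools are known. Shooting is the simplest case of Ważewski's principle [W]. Energy is used to control the center directions by Bates and Jones [BJ], and is combined with shooting near a soliton by Kowalczyk, Martel and Muñoz [KMM, Theorem 2]. Matching two solutions at a time that tends to infinity is a standard proof of exponential tracking for inertial manifolds [Z]. There the matching solution is taken on a manifold already constructed. Here backward shooting supplies it.

## 2. Coordinates and energy

Put $q=2p+1$. For $X=(u,v)$, set

$$a=\int u,\qquad b=\int v,\qquad X_h=(a,b),\qquad X_c=(u_c,v_c),\qquad \xi_\pm=\frac{ma\pm b}{\sqrt2}.$$

Since $0<m<\lambda_1$, an equivalent Hilbert norm on $H^1\times L^2$ is given by

$$\|X\|^2=\xi_+^2+\xi_-^2+\|X_c\|^2,\qquad \|X_c\|^2=\int\big(|\nabla u_c|^2-m^2u_c^2+v_c^2\big).$$

Note that $\xi_+^2+\xi_-^2=m^2a^2+b^2$. Let $B_\rho$ be the closed ball of radius $\rho$ about 0.

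Equation (KG) reads $\dot X=\Lambda X+F(X)$, where

$$\Lambda(u,v)=(v,\Delta u+m^2u),\qquad F(u,v)=(0,-u^q).$$

The group $e^{t\Lambda}$ multiplies $\xi_\pm$ by $e^{\pm mt}$ and acts isometrically on $X_c$. Time reversal, $(u,v)\mapsto(u,-v)$, preserves the norm and exchanges $\xi_+$ and $\xi_-$.

Our hypotheses give the Sobolev embedding $H^1\subset L^{2q}$. Hence, on bounded sets,

$$\|F(X)-F(X')\|\le C\big(\|X\|+\|X'\|\big)^2\|X-X'\|, \tag{1}$$

$$\Big|\int u^k-a^k\Big|\le C\|X_c\|^2\qquad(k=q,\ q+1). \tag{2}$$

The first bound follows from Hölder's inequality. For the second, expand $(a+u_c)^k$ and note that the term linear in $u_c$ has mean zero. From Section 3 on, we use these bounds only in the fixed ball of radius $1+2m\alpha(0)$. Constants may depend on $M,m,p,r$.

We use the standard Cauchy theory [CH, Chapters 4 and 6]. Since $F$ is Lipschitz on bounded sets, each initial datum has a unique maximal solution, which is global if it stays bounded. Solutions depend continuously on the data, uniformly on compact time intervals, and conserve the energy

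$$H(X)=-\xi_+\xi_-+\frac12\|X_c\|^2+\frac1{q+1}\int u^{q+1}. \tag{3}$$

The last term is nonnegative and $-2\xi_+\xi_-=b^2-m^2a^2$, so

$$\|X\|^2\le 2H(X)+2m^2a^2. \tag{4}$$

By Jensen's inequality,

$$H(X)\ge V(a):=-\frac{m^2a^2}{2}+\frac{a^{q+1}}{q+1}.$$

Thus $a$ is bounded along each solution. By (4), every solution is bounded, hence global.

## 3. The shooting lemma

**Lemma 1.** *Let $\eta>0$ be small enough. Let $\Gamma\subset B_\eta$ be a connected set containing a point with $\xi_+>\eta^2$ and a point with $\xi_+<-\eta^2$. Then some solution starting in $\Gamma$ stays in $B_{2\eta}$ for all $t\ge0$.*

*The same holds with $\xi_-$ in place of $\xi_+$ and $t\le0$ in place of $t\ge0$.*

*Proof.* Every solution satisfies

$$\dot a=-ma+\sqrt2\,\xi_+,\qquad \dot\xi_+=m\xi_+-\frac1{\sqrt2}\int u^q.$$

Suppose that $X(0)\in B_\eta$ and $|\xi_+|\le\eta^2$ on $[0,\tau]$. On this interval the first equation gives

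$$m|a(t)|\le \eta e^{-mt}+\sqrt2\,\eta^2(1-e^{-mt})\le\eta.$$

Also $2H\le\eta^2+C\eta^4\le2\eta^2$, by (3) at time 0. So (4) and the second equation give

$$\|X(t)\|\le2\eta,\qquad |\dot\xi_+-m\xi_+|\le C\eta^3<m\eta^2\qquad(0\le t\le\tau). \tag{5}$$

It is therefore enough to find a solution starting in $\Gamma$ with $|\xi_+|<\eta^2$ for all $t\ge0$.

Let $\Gamma^\pm$ be the set of points of $\Gamma$ whose solution satisfies, for some $t\ge0$,

$$\pm\xi_+(t)>\eta^2\qquad\text{and}\qquad \pm\xi_+>-\eta^2\ \text{ on }[0,t].$$

These two sets are disjoint. They are relatively open by continuous dependence, and nonempty by hypothesis (take $t=0$). Since $\Gamma$ is connected, some point of $\Gamma$ lies in neither.

Its solution has $|\xi_+(0)|\le\eta^2$. Suppose there is a first time $\tau\ge0$ with $|\xi_+(\tau)|=\eta^2$. By (5), $\dot\xi_+(\tau)$ is nonzero and has the sign of $\xi_+(\tau)$. This puts the point in $\Gamma^+$ or $\Gamma^-$, a contradiction. Hence $|\xi_+|<\eta^2$ for all $t\geq 0$.

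The second statement follows by time reversal. ∎

## 4. Following the homoclinic orbit: proof of (a), (b) and (d)

If $\varepsilon=0$, take $X=h$ and $W=0$. Now let $\varepsilon>0$. We will first fix a large constant $K$ and then take $\varepsilon$ small. In this section, $C$, $C_1$ and $O(\cdot)$ are independent of both $K$ and $\varepsilon$.

For $t\ge0$, the formula for $\alpha$ gives $0<\alpha\le Ce^{-mt}$ and $-m\alpha\le\dot\alpha\le0$. Hence

$$\|h\|\le\sqrt2\,m\alpha,\qquad \xi_-(h)\ge m\alpha/\sqrt2.$$

Define $T>0$ by $m\alpha(T)=K\varepsilon$. Then

$$K\varepsilon e^{mT}\le C. \tag{6}$$

For $|s|\le K\varepsilon^2$, let $X=X^s$ be the solution with

$$X(0)=(\alpha(0)+s+f_c,\ g_c).$$

Once $K$ is fixed, each of these solutions satisfies (a).

**Step 1: every $X^s$ stays close to $h$ until time $T$.** We claim that

$$\|X(t)-h(t)\|\le C_1\varepsilon<K\varepsilon/2,\qquad \|X(t)\|\le2m\alpha(t)\qquad(0\le t\le T). \tag{7}$$

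Suppose that $\|X-h\|\le K\varepsilon/2$ on some interval $[0,\tau]\subset[0,T]$. There $K\varepsilon\le m\alpha$, so $\|X\|\le2m\alpha\le Ce^{-mt}$.

Since $F(X_h)$ is constant in space, $F(X)_c=(F(X)-F(X_h))_c$. Duhamel's formula and (1) give

$$\|X_c(t)\|\le\varepsilon+C\int_0^te^{-2m\sigma}\|X_c(\sigma)\|\,d\sigma.$$

By Gronwall's inequality, $\|X_c\|\le C\varepsilon$ on $[0,\tau]$.

Next, put $Z=X_h-h$. By (1) and (2),

$$\|\dot Z-\Lambda Z\|\le\|F(X_h)-F(h)\|+\Big|\int u^q-a^q\Big|\le Ce^{-2mt}\|Z\|+C\varepsilon^2.$$

Since $\|e^{t\Lambda}\|\le e^{mt}$ for $t\ge0$, the function $z(t)=e^{-mt}\|Z(t)\|$ satisfies

$$z(t)\le m|s|+C\varepsilon^2+C\int_0^te^{-2m\sigma}z(\sigma)\,d\sigma.$$

Gronwall's inequality and (6) give $\|Z(t)\|\le CK\varepsilon^2e^{mt}\le C\varepsilon$.

Thus $\|X-h\|\le C_1\varepsilon$ on $[0,\tau]$, and we may assume $C_1\ge2$. Take $K>2C_1$, so that this strictly improves the assumed bound. Since $\|X(0)-h(0)\|\le2\varepsilon$ for small $\varepsilon$, continuity proves (7).

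**Step 2: $\xi_+(X^s(T))$ changes sign as $s$ varies.** Put $\eta=2K\varepsilon$. By (7), the curve

$$\Gamma=\{X^s(T):|s|\le K\varepsilon^2\}$$

lies in $B_\eta$, and on this curve

$$0<K\varepsilon/\sqrt2-K\varepsilon/2\le\xi_-\le\eta. \tag{8}$$

We have $V(\alpha(0))=0$ and $\kappa:=V'(\alpha(0))=pm^2\alpha(0)>0$. Take $\varepsilon$ so small that $s^2$ and $\eta^4$ are at most $\varepsilon^2$. At time 0, (2) and (3) give

$$H=V(\alpha(0)+s)+O(\varepsilon^2)=\kappa s+O(\varepsilon^2).$$

At time $T$, (3) and (7) give $H=-\xi_+\xi_-+O(\varepsilon^2)$. Therefore

$$\xi_+(X^s(T))\;\xi_-(X^s(T))=-\kappa s+O(\varepsilon^2).$$

Fix $K>2C_1$ so large that this error is at most $\kappa K\varepsilon^2/2$. For $s=\mp K\varepsilon^2$ and small $\varepsilon$, (8) yields

$$\pm\xi_+(X^s(T))\ge\frac{\kappa K\varepsilon^2}{2\eta}=\frac{\kappa\varepsilon}{4}>\eta^2.$$

**Step 3: shooting.** Lemma 1 applies to $\Gamma$. It gives an $s$ for which $X=X^s$ satisfies

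$$\|X(t)\|\le4K\varepsilon\qquad(t\ge T). \tag{9}$$

For $t\ge T$ we also have $\|h(t)\|\le2K\varepsilon$. With (7), this gives $\|X(t)-h(t)\|\le6K\varepsilon$ for all $t\ge0$, which is (b).

If $g_c=0$, then $u(t)$ and $u(-t)$ have the same Cauchy data, so they coincide. Since $\alpha$ is even, (d) follows.

## 5. The limiting solution: proof of (c)

Let $e_-=(1/m,-1)/\sqrt2$ be the unit vector along the $\xi_-$-axis. Let $\Pi$ be the orthogonal projection onto this axis and $\Pi'=I-\Pi$. For $t\ge0$,

$$\|e^{t\Lambda}\Pi\|=e^{-mt},\qquad \|e^{-t\Lambda}\Pi'\|\le1.$$

**Lemma 2.** *Let $0<\gamma<m$, and let $\delta$ be small enough in terms of $\gamma$. If two solutions stay in $B_\delta$ on $[t_1,t_2]$, their difference $Y$ satisfies*

$$\max_{t_1\le t\le t_2}e^{\gamma t}\|Y(t)\|\le2e^{\gamma t_1}\|\Pi Y(t_1)\|+2e^{\gamma t_2}\|\Pi'Y(t_2)\|.$$

*Proof.* Call the left side $\mu$. By (1), the forcing term in the equation for $Y$ has norm at most $C\delta^2\mu e^{-\gamma t}$. Apply Duhamel's formula to $\Pi Y$ forward from $t_1$, and to $\Pi'Y$ backward from $t_2$:

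$$\|\Pi Y(t)\|\le e^{-m(t-t_1)}\|\Pi Y(t_1)\|+\frac{C\delta^2}{m-\gamma}\,\mu e^{-\gamma t}, \tag{10}$$

$$\|\Pi'Y(t)\|\le\|\Pi'Y(t_2)\|+\frac{C\delta^2}{\gamma}\,\mu e^{-\gamma t}.$$

Add these inequalities and multiply by $e^{\gamma t}$. For small $\delta$ we obtain

$$\mu\le e^{\gamma t_1}\|\Pi Y(t_1)\|+e^{\gamma t_2}\|\Pi'Y(t_2)\|+\mu/2,$$

which proves the lemma. ∎

*Proof of (c).* Put $\rho=4K\varepsilon$ and $\widetilde X(t)=X(T+t)$. By (9), $\widetilde X(t)\in B_\rho$ for $t\ge0$.

For each integer $n\ge1$, the segment $\{\widetilde X(n)+\theta e_-:|\theta|\le2\rho\}$ lies in $B_{3\rho}$. Its two endpoints satisfy $\pm\xi_-\ge\rho>(3\rho)^2$. Lemma 1, applied backward from time $n$, gives a solution $W_n$ such that

$$\|W_n(t)\|\le6\rho\quad(t\le n),\qquad \Pi'\big(W_n(n)-\widetilde X(n)\big)=0. \tag{11}$$

Apply Lemma 2 to $W_n-\widetilde X$ on $[0,n]$, with $\gamma=r$ and $\delta=6\rho$. The term at $t_2=n$ vanishes, so

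$$\|W_n(t)-\widetilde X(t)\|\le14\rho\,e^{-rt}\qquad(0\le t\le n). \tag{12}$$

In particular, $\|W_{n+1}(n)-W_n(n)\|\le28\rho e^{-rn}$.

Now apply Lemma 2 to $W_{n+1}-W_n$ on $[t_1,n]$, with $\gamma=r/2$, and let $t_1\to-\infty$. The term at $t_1$ tends to zero by (11). Hence

$$\|W_{n+1}(0)-W_n(0)\|\le56\rho\,e^{-rn/2}.$$

So $W_n(0)$ converges. Let $W$ be the solution with $W(T)=\lim_n W_n(0)$. By continuous dependence, $W_n(t)\to W(T+t)$ for every $t\in\mathbb R$. Passing to the limit in (11) and (12) gives

$$\|W(t)\|\le6\rho\quad(t\in\mathbb R),\qquad \|X(t)-W(t)\|\le14\rho\,e^{-r(t-T)}\quad(t\ge T).$$

By (6), the last bound is at most $Ce^{-rt}$. For $0\le t\le T$, (7) gives

$$\|X(t)-W(t)\|\le2m\alpha(t)+24K\varepsilon\le26m\alpha(t)\le Ce^{-rt}.$$

This proves (c) and completes the proof of the theorem. ∎

## 6. Complement: the center manifold itself

The proof above did not need a construction of the center manifold. For completeness, we show that the two lemmas also provide one, directly for (KG).

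**Proposition 3.** *For small $\delta>0$, the initial data whose solutions stay in $B_\delta$ for all $t\in\mathbb R$ form the graph of a $C\delta^2$-Lipschitz map $X_c\mapsto X_h$. Its domain contains the ball $\|X_c\|\le\delta/4$.*

*Proof.* Let $Y$ be the difference of two solutions that stay in $B_\delta$ for $t\le0$. Insert the bound of Lemma 2 into (10), with $\gamma=m/2$ and $t=t_2=0$, and let $t_1\to-\infty$. This gives

$$|\xi_-(Y(0))|\le C\delta^2\|Y(0)\|.$$

By time reversal, two solutions that stay in $B_\delta$ for $t\ge0$ satisfy

$$|\xi_+(Y(0))|\le C\delta^2\|Y(0)\|. \tag{13}$$

When both bounds hold, $\|Y_h(0)\|\le C\delta^2\|Y_c(0)\|$. This is the Lipschitz graph property.

Now fix $X_c$ with $\|X_c\|\le\delta/4$. The square $|\xi_\pm|\le\delta/4$ above it lies in $B_{\delta/2}$. On each segment $\xi_-=\text{const}$ of this square, Lemma 1 gives a point $\xi_+=\varphi(\xi_-)$ whose solution stays in $B_\delta$ for $t\ge0$. By (13), $\varphi$ is Lipschitz, so its graph is connected. The backward version of Lemma 1, applied to this graph, gives a point whose solution also stays in $B_\delta$ for $t\le0$. ∎

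For $\varepsilon\ll\delta$, the whole orbit of $W$ lies on this manifold.

## References

[BJ] P. W. Bates and C. K. R. T. Jones, *Invariant manifolds for semilinear partial differential equations*, Dynamics Reported 2 (1989), 1–38.

[CH] T. Cazenave and A. Haraux, *An Introduction to Semilinear Evolution Equations*, Oxford University Press, 1998.

[GJT1] B. Grébert, T. Jézéquel and L. Thomann, *Dynamics of Klein-Gordon on a compact surface near a homoclinic orbit*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1211.4155. Numbering follows the arXiv version.

[GJT2] B. Grébert, T. Jézéquel and L. Thomann, *Stability of large periodic solutions of Klein-Gordon near a homoclinic orbit*, arXiv:1312.1851.

[GS] M. D. Groves and G. Schneider, *Modulating pulse solutions for a class of nonlinear wave equations*, Comm. Math. Phys. 219 (2001), 489–522.

[KMM] M. Kowalczyk, Y. Martel and C. Muñoz, *Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes*, J. Eur. Math. Soc. 24 (2022); arXiv:1903.12460.

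[W] T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947), 279–313.

[Z] S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014); arXiv:1303.4457.
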